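# Schur–Weyl duality for rook-Brauer and Brauer algebras over any commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Schur–Weyl duality between the rook-Brauer algebra and the orthogonal group scheme over every commutative ring, in every rank and tensor degree. The same holds for the Brauer algebra, which removes the hypothesis that 2 is invertible from the theorem of Doty and Hu. For the two-parameter rook-Brauer algebra, which is paired with the stabilizer of a possibly isotropic vector, we find the exact range of degrees in which duality holds. The main tool is an explicit $\mathbb Z$-basis of $\mathbb Z[X]/(X^TX-I)$.

## 1. Introduction

### Known results

DelMas and Halverson [dMH] proved that
$$\mathsf{RB}_k(n+1)\cong \operatorname{End}_{O_n(\mathbb C)}\big((\mathbb C\oplus\mathbb C^n)^{\otimes k}\big)\qquad (n\ge k),$$
and that the two actions generate each other's centralizers. Martin and Mazorchuk [MM] obtained the duality over $\mathbb C$ independently.

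The strongest results I know beyond characteristic zero concern the Brauer algebra.

- De Concini and Procesi [DP] proved the fundamental theorems of orthogonal invariant theory in odd characteristic.
- Cliff [C] constructed a bideterminant basis for the coordinate ring of the split orthogonal group over $\mathbb Z[1/2]$.
- Doty and Hu [DH] proved both halves of the duality over infinite fields of odd characteristic, in all ranks and degrees. They also showed that the centralizer of the Brauer algebra commutes with base change over $\mathbb Z[1/2]$.
- Bowman, Enyang and Goodman [BEG] gave integral bases for the image and kernel of the Brauer action. Their specialization results exclude characteristic 2.

The one-parameter rook-Brauer duality with 2 invertible can be deduced from these works, and I regard it as known. This paper treats the cases where 2, or the second parameter of the algebra, is not invertible.

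### Setting

Let $R\neq0$ be a commutative ring and let $n,k\ge1$. Let $V$ be a free $R$-module with basis $v=v_0,v_1,\dots,v_n$, carrying a symmetric bilinear form with invertible Gram matrix $B$. Put $y=\langle v,v\rangle$.

Call $(V,v)$ **admissible** if, over each residue field of $R$, the form on $v^\perp$ is not alternating. This is automatic if $2\in R^\times$ and $n\ge2$. The **standard pair** $B=I$, which is the one used in [dMH], is admissible over every ring. For $n\geq2$, every $y\in R$ occurs: take $B=\left(\begin{smallmatrix}y&1\\1&0\end{smallmatrix}\right)\oplus I_{n-1}$.

Let $G$ be the group scheme
$$G=\{g:\ g^TBg=B,\ gv=v\}.$$
For the standard pair, $G=O_n=\operatorname{Spec}R[X]/(X^TX-I)$.

Let $C_k\subset R[G]$ be the span of the matrix coefficients of $V^{\otimes k}$. The **Schur algebra** is $S_k(G)=\operatorname{Hom}_R(C_k,R)$. It embeds in $\operatorname{End}(V^{\otimes k})$ by applying functionals to the entries of $g^{\otimes k}$. Over an algebraically closed field of characteristic $\neq2$, it is the linear span of the operators $g^{\otimes k}$.

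The scheme is essential. Over a field $K$ of characteristic 2, the abstract group $O_n(K)$ fixes $v_1+\dots+v_n$, so duality for that group already fails when $k=1$.

The rook-Brauer algebra $\mathsf{RB}_k=\mathsf{RB}_k(n+1,y)$ has as basis the partial matchings of $2k$ vertices arranged in two rows. In a product, each removed loop contributes $n+1$ and each removed open string contributes $y$ [MM]. It acts on $V^{\otimes k}$ by
$$\big\langle\pi(d)(u_1\otimes\dots\otimes u_k),\,u_{k+1}\otimes\dots\otimes u_{2k}\big\rangle=\prod_{\{i,j\}\in d}\langle u_i,u_j\rangle\prod_{i\text{ isolated}}\langle v,u_i\rangle .$$
This action commutes with $G$. For the standard pair it is the action of [dMH].

Let $z=(z_{ij})_{0\le i,j\le2k}$ be a generic symmetric matrix. Identify a diagram $d$ with the monomial $\prod_{\{i,j\}\in d} z_{ij}\prod_{i\text{ isolated}} z_{0i}$. Then $\mathsf{RB}_k$ is the part of $R[z]/(z_{00}-y)$ that is multilinear in the indices $1,\dots,2k$. Let $\mathcal K$ be the multilinear part of the ideal of $(n+2)$-minors.

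### New results

Write $\lambda'_j$ for the column lengths of a partition $\lambda$. Call a semistandard tableau with entries in $[n]=\{1,\dots,n\}$ **orthogonal** if, for every $i\le n$, its first two columns together contain at most $i$ entries $\le i$. These tableaux are due to Proctor [P]. Let $d_\lambda$ be the number of shape $\lambda$.

For a field $K$, put
$$k_0(K)=\begin{cases}n-2&\text{if $\operatorname{char}K=2$ and $n$ is odd},\\ n-1&\text{otherwise.}\end{cases}$$

**Theorem A.** *Let $(V,v)$ be admissible over $R$.*

1. *The map $\pi:\mathsf{RB}_k\to\operatorname{End}_G(V^{\otimes k})$ is surjective with kernel $\mathcal K$. It is an isomorphism if and only if $k\le n$.*

2. *If $y$ is a unit, in particular for the standard pair, then for all $n$ and $k$*
$$S_k(G)=\operatorname{End}_{\mathsf{RB}_k}(V^{\otimes k}).\tag{$*$}$$

3. *If $R=K$ is a field and $y=0$, then $(*)$ holds if and only if $k\le k_0(K)$.*

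4. *In general, $(*)$ holds over every commutative $R$-algebra if and only if $k\le k_0(K)$ for every residue field $K$ of $R$ in which $y=0$. In that case $S_k(G)$ is projective of rank $\sum_{|\lambda|\le k}d_\lambda^2$, and its formation commutes with base change.*

**Theorem B.** *Let $U$ be free of rank $n$ over $R$, with a unimodular symmetric form that is not alternating over any residue field. For all $k$, the Brauer algebra $\mathsf B_k(n)$ surjects onto $\operatorname{End}_{O(U)}(U^{\otimes k})$, and $\operatorname{End}_{\mathsf B_k(n)}(U^{\otimes k})$ is the Schur algebra of $O(U)$ on $U^{\otimes k}$. This Schur algebra commutes with base change. It is projective of rank $\sum d_\lambda^2$, summed over $|\lambda|\le k$ with $|\lambda|\equiv k \pmod 2$.*

For tableaux $S,T$ of the same shape, the bideterminant $[S|T]$ is the product over $j$ of the minors of $X$ with rows given by column $j$ of $S$ and columns given by column $j$ of $T$.

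**Theorem C.** *Over any commutative ring $R$, the bideterminants $[S|T]$ with $S,T$ orthogonal form a basis of $R[O_n]$. Those with at most $k$ boxes span the image of the polynomials of degree at most $k$.*

To my knowledge, the following are new:

- Theorem C and the identities $(*)$ for both diagram algebras, when 2 is not invertible;
- the sharp thresholds in A(3) and A(4), already over $\mathbb C$.

Part A(1) extends the classical fundamental theorems to this generality.

Section 2 follows the strategy of [C]: straighten, then count in characteristic zero. The difference is that we use an orthonormal basis and Proctor's tableaux, so that no division occurs. The use of centralizer coalgebras in Section 4 follows [O] and [DH]. Section 6 adapts Hashimoto's codimension-two method for general linear and symplectic groups [H].

## 2. An integral basis for the orthogonal group

### Standard facts

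Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$, and put $\Lambda_\lambda=\bigotimes_j\bigwedge^{\lambda'_j}\mathbb Z^n$. A tableau gives an element of $\Lambda_\lambda$ by wedging down each column. Bideterminants extend bilinearly to $\Lambda_\lambda\times\Lambda_\lambda$.

Write $\mu\prec\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu'$ is lexicographically greater than $\lambda'$. For any quotient $P$ of $R[X]$, let $P_{\preceq\lambda}$ and $P_{\prec\lambda}$ be the spans of all bideterminants of the indicated shapes. We use three published facts.

**(F1)** [F, §8.1] The Schur module $L_\lambda$ is a quotient of $\Lambda_\lambda$. It is free on the semistandard tableaux, and expansion in this basis preserves the multiset of entries. For vectors $f_1,f_2,\dots\in R^n$, let $\varepsilon_f$ be the product over the columns of the functionals $u_1\wedge\dots\wedge u_p\mapsto\det(f_i\cdot u_j)_{i,j\le p}$. Then $\varepsilon_f$ factors through $L_\lambda\otimes R$.

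**(F2)** [ABW, §III.1] The bideterminant induces an isomorphism $L_\lambda\otimes L_\lambda\cong\mathbb Z[X]_{\preceq\lambda}/\mathbb Z[X]_{\prec\lambda}$.

**(F3)** [W, Ch. V], [P] The irreducible $O_n(\mathbb C)$-modules $V_\lambda$ are indexed by the partitions with $\lambda_1'+\lambda_2'\le n$, and $V_\lambda$ occurs in $(\mathbb C^n)^{\otimes|\lambda|}$. Its restriction to $O_{n-1}(\mathbb C)$ is the sum of the $V_\mu$ for which $\lambda/\mu$ is a horizontal strip and $\mu_1'+\mu_2'\le n-1$. Hence $\dim V_\lambda=d_\lambda$.

### Straightening

Fix $m\le n$. We will need $m=n$ and $m=n-1$. Let $\mathcal T_{n,m}(\lambda)$ be the set of semistandard tableaux with entries in $[n]$ that satisfy the orthogonality condition for all $i\le m$. Let $J_{n,m}\subset\mathbb Z[X]$ be the ideal generated by
$$\sum_{i\le m}X_{ip}X_{iq},\qquad \sum_{i\le m}X_{pi}X_{qi}\qquad(p,q\in[n]).$$

For $C\subset[n]$, let $e_C$ be the increasing wedge of the $e_i$ with $i\in C$. A **trace element** of $\Lambda_\lambda$ is an element
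$$\tau=\sum_{C\subset[m],\ |C|=r}(\omega\wedge e_C)\otimes(\omega'\wedge e_C)\otimes\eta,\qquad 1\le r\le\lambda_2',$$
where $\eta$ occupies the columns after the second. Let $\nabla^{n,m}_\lambda$ be the quotient of $L_\lambda$ by the trace elements.

**Lemma 1.** *Let $\tau$ be a trace element, and let $T$ be a tableau with first two columns $T_1,T_2$. Then $[\tau|T]$ lies in the ideal generated by the sums $\sum_{i\le m}X_{ip}X_{iq}$ with $p\in T_1$ and $q\in T_2$.*

*Proof.* Apply Laplace expansion along the rows $C$ to the first two minors. This writes $[\tau|T]$ as a polynomial combination of sums $\sum_C[C|L][C|L']$, where $L\subset T_1$ and $L'\subset T_2$ have size $r\geq1$. By Cauchy–Binet, such a sum is $\det\big(\sum_{i\le m}X_{ip}X_{iq}\big)_{p\in L,\,q\in L'}$. ∎

Thus $[\tau|T]\in J_{n,m}$, and by transposition $[T|\tau]\in J_{n,m}$.

For a second consequence, take $n=m$. Let $T$ have only the entry $i$ in row $i$, and specialize the columns of $X$ to vectors $f_i$. We obtain:
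$$\text{if $f_i\cdot f_j=0$ for all $i\le\lambda_1'$, $j\le\lambda_2'$, then $\varepsilon_f$ factors through $\nabla^{m,m}_\lambda\otimes R$.}\tag{1}$$

**Lemma 2.** *The set $\mathcal T_{n,m}(\lambda)$ spans $\nabla_\lambda^{n,m}$ over $\mathbb Z$.*

*Proof.* Let $S$ be a semistandard tableau that violates the condition at some $i\le m$. Let $D\subset[i]$ be the set of entries lying in both of its first two columns, and let $E\subset[i]$ be the set lying in neither. These two columns contain $i+|D|-|E|$ entries $\le i$, so $|D|>|E|$.

Delete $D$ from both columns to obtain wedges $\omega,\omega'$, and let $\eta$ denote the other columns. For $C\subset[m]$ with $|C|=|D|$, put
$$w(C)=(\omega\wedge e_C)\otimes(\omega'\wedge e_C)\otimes\eta .$$
Then $w(D)=\pm S$.

For $Z\subset E$, the sum $\sum_{C\supset Z}w(C)$ is a trace element with $r=|D|-|Z|\ge1$, because the reordering signs in the two columns cancel. Inclusion–exclusion gives, in $\nabla^{n,m}_\lambda$,
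$$0=\sum_{Z\subset E}(-1)^{|Z|}\sum_{C\supset Z}w(C)=\sum_{C\cap E=\emptyset}w(C).$$

A nonzero term on the right has $C\cap[i]\subset D$. If $C\ne D$, then $C$ is obtained from $D$ by replacing some elements with elements greater than $i$. By (F1), $S$ is therefore an integral combination of semistandard tableaux with strictly larger sum of entries. That sum is at most $n|\lambda|$, so the process terminates. ∎

Combining the two lemmas with (F2) gives:
$$\mathbb Z[X]/J_{n,m}\text{ is spanned by the }[S|T]\text{ with }S,T\in\mathcal T_{n,m}(\lambda),\ \lambda\text{ arbitrary}.\tag{2}$$

### Proof of Theorem C

In $\mathbb Z[O_n]$ we have $X^TX=XX^T=I$. So a homogeneous element of $J_{n,n}$ equals there a polynomial of smaller degree. By (F2) and Lemma 1, the bideterminant induces a surjection
$$\nabla_\lambda^{n,n}\otimes\nabla_\lambda^{n,n}\longrightarrow\mathbb Z[O_n]_{\preceq\lambda}/\mathbb Z[O_n]_{\prec\lambda}.\tag{3}$$
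By Lemma 2, the image of the polynomials of degree $\le k$ is spanned by the $\sum_{|\lambda|\le k}d_\lambda^2$ stated bideterminants.

As functions on $O_n(\mathbb C)$, their complex span contains the matrix coefficients of every $V_\lambda$ with $|\lambda|\le k$. By (F3), it has dimension at least $\sum_{|\lambda|\le k}d_\lambda^2$. So the bideterminants are linearly independent. This proves the theorem over $\mathbb Z$, and tensoring gives it over $R$. ∎

The proof also shows that $\nabla^{n,n}_\lambda$ is free on $\mathcal T_{n,n}(\lambda)$, and that **(3) is an isomorphism over every ring**.

## 3. Reduction to algebraically closed fields

Over a field, a symmetric form is non-alternating exactly when, in any given basis $u_i$, some $\langle u_i,u_i\rangle$ or $2\langle u_i,u_j\rangle$ is nonzero. So admissibility is an open condition and is preserved by base change.

We use Albert's theorem [A]: over an algebraically closed field, every nondegenerate, non-alternating symmetric form has an orthonormal basis.

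**Lemma 3.** *Over an algebraically closed field $K$, an admissible pair is determined up to isomorphism by $n$ and $y$. If $y\ne0$, then $V=Kv\perp K^n$. If $y=0$, then $n\ge2$ and*
$$V=(Kv\oplus Kv')\perp K^{n-1},\qquad\langle v,v'\rangle=1,\quad\langle v',v'\rangle=0.$$
*Here $K^n$ and $K^{n-1}$ carry the dot product.*

*Proof.* If $y\neq0$, apply Albert's theorem to $v^\perp$.

If $y=0$, choose $w$ with $\langle v,w\rangle=1$, and choose $u\in v^\perp$ with $\langle u,u\rangle\ne0$. Solve a quadratic equation for $s$ so that $v'=w+su$ is isotropic. The orthogonal complement of $Kv\oplus Kv'$ is isometric to $v^\perp/Kv$, so Albert's theorem applies to it. ∎

**Lemma 4.** *For an admissible pair, $R[G]$ is flat over $R$.*

*Proof.* The scheme $G$ is cut out by $d=\binom{n+2}2-1$ equations in the affine space of matrices with $gv=v$, which has dimension $n(n+1)$.

In a geometric fibre, the invertible matrices fixing $v$ act on the $d$-dimensional affine space of symmetric matrices with corner entry $y$. By Lemma 3, the orbit of $B$ is the open set of admissible matrices. So the stabilizer of $B$ has dimension $n(n+1)-d$. Thus $G$ is a relative global complete intersection, and hence flat [St, Tag 00SW]. ∎

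**Lemma 5.** *Let $M\to F$ be a map from a finitely presented $R$-module to a flat one. Suppose it is injective over every residue field. Then it is injective and $M$ is projective.*

*Proof.* We may assume that $R$ is local, with maximal ideal $\mathfrak m$. Lift a basis of $M/\mathfrak mM$ to generators of $M$. Their images in $F$ are independent modulo $\mathfrak m$. Since $F$ is flat, they are independent over $R$ [M, Theorem 7.10]. ∎

## 4. The centralizer of the rook-Brauer algebra

The algebra $\mathsf{RB}_k$ is generated by Brauer diagrams and the diagram with one strand deleted. Indeed, pair up the isolated vertices of a given diagram, and then cut the new edges by multiplication. So the image of $\mathsf{RB}_k$ is generated by the permutations, $p\otimes1$, and (if $k\geq2$) $e\otimes 1$. Here $p=vv^TB$, and $e\in\operatorname{End}(V^{\otimes2})$ is contraction by $B$ followed by insertion of $B^{-1}$.

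Let $x$ be a generic $(n+1)\times(n+1)$ matrix. The endomorphisms commuting with all permutations correspond bijectively to functionals $\xi$ on $R[x]_k$, by applying $\xi$ to the entries of $x^{\otimes k}$. Such an endomorphism commutes with $\mathsf{RB}_k$ exactly when $\xi$ kills the degree-$k$ part of the ideal generated by the entries of $[x,p]$ and $[x\otimes x,e]$. Let $A$ be the quotient of $R[x]$ by this ideal. Then
$$\operatorname{End}_{\mathsf{RB}_k}(V^{\otimes k})=\operatorname{Hom}_R(A_k,R).\tag{4}$$

Let $u$ be a unimodular column and $\phi$ a unimodular row over a commutative ring. A matrix $N$ commutes with $u\phi$ if and only if $Nu=su$ and $\phi N=s\phi$ for some scalar $s$. Applying this to $p$ and $e$, we find that $A$ has the defining relations
$$xv=tv,\qquad v^TBx=t\,v^TB,\qquad x^TBx=t^2B,\qquad xB^{-1}x^T=t^2B^{-1},\tag{5}$$
where $t=x_{00}$. The scalar for $e$ equals $t^2$ because the first two relations give $x^TBxv=t^2Bv$.

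Restriction to $G$ defines a map
$$\theta_k:A_k\to R[G]$$
with image $C_k$. By (4), **the identity $(*)$ holds if $\theta_k$ is injective, and over a field the converse is also true.**

**Proposition 6.** *Over an algebraically closed field with $y\ne0$, the map $\theta_k$ is injective and $\dim A_k=\sum_{|\lambda|\le k}d_\lambda^2$.*

*Proof.* Rescaling $v$ changes neither $A$ nor $G$, so we may take the standard pair. By (5), $x=\operatorname{diag}(t,X)$ and $A/tA=K[X]/J_{n,n}$. By (2) and induction on $k$, the elements $t^{k-|\lambda|}[S|T]$ with $S,T$ orthogonal span $A_k$. Their images in $K[O_n]$ are independent by Theorem C. ∎

## 5. The isotropic case

Let $K$ be algebraically closed and let $y=0$. Put $m=n-1$ and $k_0=k_0(K)$. Thus $k_0=m$, except that $k_0=m-1$ when $\operatorname{char}K=2$ and $m$ is even.

Use the basis $v,e_1,\dots,e_m,v'$ of Lemma 3. By the linear relations in (5), we may write
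$$x=\begin{pmatrix}t&b&c\\0&g&a\\0&0&t\end{pmatrix},\qquad\text{and we set}\qquad X=\begin{pmatrix}g&a\\b&c\end{pmatrix}.$$
The remaining relations give
$$A/tA=K[X]/J_{n,m}.\tag{6}$$
The scheme $G$ is given by
$$t=1,\qquad g^Tg=I,\qquad b+a^Tg=0,\qquad 2c+a^Ta=0.\tag{7}$$

### Duality up to the threshold

Write $\nabla_\lambda=\nabla_\lambda^{m,m}\otimes K$. Let
$$Q=K[\beta_1,\dots,\beta_m]/(\beta\cdot\beta).$$
For $T\in\mathcal T_{n,m}(\lambda)$, define $T(\beta)\in\nabla_\lambda\otimes Q$ by replacing $e_n$ with $\beta=\sum_{i\le m}\beta_ie_i$.

**Lemma 7.** *If $|\lambda|\le k_0$, the elements $T(\beta)$, for $T\in\mathcal T_{n,m}(\lambda)$, are linearly independent over $K$.*

*Proof.* **Step 1: a basis of $K^m$.** There are dual bases $f_i$ and $f_i'$ of $K^m$ such that
$$f_i\cdot f_j=f_i'\cdot f_j'=0\qquad\text{whenever }i+j\le k_0.\tag{8}$$
If $k_0=m$, choose the $f_i$ with antidiagonal Gram matrix $(\delta_{i+j,m+1})$. If $\operatorname{char}K=2$ and $m=2l$, add an entry 1 in position $(l+1,l+1)$. The inverse matrix is then antidiagonal with an extra 1 in position $(l,l)$. In both cases the Gram matrix is non-alternating, so the basis exists by Albert's theorem.

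**Step 2: an embedding of $\nabla_\mu$.** Let $|\mu|\le k_0$. Put $F_\mu=\bigotimes_j(f_1\wedge\dots\wedge f_{\mu_j'})$, and let $h$ be the generic element of $O_m$. By (8) and (1), applied to the vectors $h^Tf_i$, there is a well-defined map
$$\operatorname{ev}_\mu:\nabla_\mu\to K[O_m],\qquad\xi\mapsto[F_\mu|\xi](h).$$
Likewise $\varepsilon_{f'}$ is defined on $\nabla_\mu$, and $\varepsilon_{f'}(F_\mu)=1$. So $F_\mu\neq0$ in $\nabla_\mu$. Under the isomorphism (3), the class of $\operatorname{ev}_\mu(\xi)$ is $F_\mu\otimes\xi$. Hence $\operatorname{ev}_\mu$ is injective.

**Step 3: leading terms.** Make the invertible change of variables $s_i=f_i\cdot h\beta$ over $K[O_m]$. By (8),
$$\beta\cdot\beta=\sum_{i,j}(f_i'\cdot f_j')s_is_j$$
lies in the monomial ideal $\mathfrak a=(s_is_j:\ i+j>k_0)$. So $\operatorname{ev}_\lambda$ induces a map
$$\nabla_\lambda\otimes Q\to K[O_m][s_1,\dots,s_m]/\mathfrak a.$$
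The target is free over $K[O_m]$ on the monomials outside $\mathfrak a$. Order monomials lexicographically, with $s_m>\dots>s_1$.

Delete the entries $n$ from $T$ to obtain a tableau $T^-\in\mathcal T_{m,m}(\mu)$. A column of length $p$ ending in $n$ contributes a determinant whose last column is $(s_1,\dots,s_p)^T$. Expanding along these columns shows that $T(\beta)$ maps to
$$\operatorname{ev}_\mu(T^-)\prod_is_i^{\lambda_i-\mu_i}+\text{terms with smaller monomials}.$$
The indices of any two factors of the displayed monomial are the lengths of two different columns of $\lambda$. Their sum is at most $|\lambda|\le k_0$, so the monomial is not in $\mathfrak a$.

This monomial determines $\mu$, and $T^-$ determines $T$. In a nontrivial relation among the $T(\beta)$, take the coefficient of the greatest such monomial that occurs. This gives a nontrivial relation among the $\operatorname{ev}_\mu(T^-)$ for a single $\mu$, contradicting Step 2. ∎

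**Proposition 8.** *If $k\le k_0$, then $\theta_k$ is injective and $\dim A_k=\sum_{|\lambda|\le k}d_\lambda^2$.*

*Proof.* By (2) and (6), $A_k$ is spanned by the elements $t^{k-|\lambda|}[S|T](X)$ with $S,T\in\mathcal T_{n,m}(\lambda)$ and $|\lambda|\le k$. Since $k<n$, the orthogonality condition at $i=n$ is automatic, so $|\mathcal T_{n,m}(\lambda)|=d_\lambda$. It remains to show that these bideterminants are independent in $K[G]$.

Let $\alpha$ be the generic vector of a second copy of $Q$. By (7), the product
$$\begin{pmatrix}1&\alpha^T&0\\0&I&-\alpha\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&h&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&-\beta^T&0\\0&I&\beta\\0&0&1\end{pmatrix}$$
is a point of $G$ over $K[O_m]\otimes Q\otimes Q$. At this point,
$$X=\begin{pmatrix}h&h\beta-\alpha\\ \alpha^Th-\beta^T&\alpha^Th\beta\end{pmatrix}.$$
Consequently,
$$[S|T](X)=[S(\alpha)|T(\beta)](h)+\text{terms of degree less than $|\lambda|$ in $h$}.$$

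Suppose that $\sum r_{S,T}[S|T]=0$ on $G$. Let $\lambda$ be the $\prec$-greatest shape with a nonzero coefficient. Substitute the point above and reduce modulo $K[O_m]_{\prec\lambda}\otimes Q\otimes Q$. By the isomorphism (3),
$$\sum_{S,T\text{ of shape }\lambda}r_{S,T}\,S(\alpha)\otimes T(\beta)=0\quad\text{in }(\nabla_\lambda\otimes Q)^{\otimes2}.$$
This contradicts Lemma 7. ∎

### Failure beyond the threshold

**Proposition 9.** *If $k>k_0$, then $\theta_k$ is not injective.*

*Proof.* **Case 1: $k\ge n$, in any characteristic.** Put
$$\rho=c^{\,k-n}\det\begin{pmatrix}g&a\\b&2c\end{pmatrix}\in A_k.$$
By (7), on $G$ the row $(a^T,1)$ annihilates this matrix. So $\theta_k(\rho)=0$.

The monomial $c^{k-n}a_1b_1g_{22}\cdots g_{mm}$ has coefficient $-1$ in $\rho$. It is not divisible by any $X_{ip}X_{iq}$ or $X_{pi}X_{qi}$ with $i\le m$, so it occurs in no element of $J_{n,m}$. By (6), $\rho\neq0$.

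**Case 2: $\operatorname{char}K=2$, $m=2l$ and $k=m$.** This is the only remaining case. Put $u_i=e_{2i-1}+e_{2i}$ for $1\le i<l$. For a point $x$ of $G$ over any $K$-algebra, consider the $m$ vectors
$$u_1,\dots,u_{l-1},\qquad xu_1,\dots,xu_{l-1},\qquad(x+1)e_m,\qquad(x+1)v'.$$
Up to symmetry, the only entries of their Gram matrix that can be nonzero are the following, where $w\in\{e_m,v'\}$:
$$\langle u_i,xu_j\rangle,\qquad\langle u_i,(x+1)w\rangle=\langle u_i,xw\rangle,\qquad\langle xu_j,(x+1)w\rangle=\langle w,xu_j\rangle,$$
$$\langle(x+1)e_m,(x+1)v'\rangle=\langle e_m,xv'\rangle+\langle v',xe_m\rangle.$$
The final expression for each entry is a linear form in $x$. These linear forms define a symmetric matrix $\Gamma(x)$ with zero diagonal for arbitrary $x$, and $\det\Gamma\in A_m$.

On $G$, all $m$ vectors lie in $v^\perp=Kv\oplus K^m$ (with scalars extended). So $\Gamma=M^TM$, where the columns of the $m\times m$ matrix $M$ are their $K^m$-components. Since $\Gamma$ has zero diagonal, each column of the matrix $(M_{ij}^2)$ sums to zero. In characteristic 2 this gives
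$$\det\Gamma=(\det M)^2=\det(M_{ij}^2)=0\quad\text{on }G.$$

It remains to see that $\det\Gamma\ne0$ in $A$. Put $u_i'=e_{2i}+\dots+e_{2l-1}$ for $1\le i<l$. Consider the matrix $x_0$ with
$$t=0,\quad b=0,\quad c=0,\quad a=e_1+\dots+e_m,\quad g=\sum_{i<l}u_i'u_i'^{\,T}.$$
We have
$$u_i'\cdot u_j'=u_i'\cdot a=a\cdot a=0,$$
so $x_0$ satisfies the relations of (6). We also have
$$u_i\cdot u_j'=\delta_{ij},\qquad e_m\cdot u_i'=u_i\cdot a=0,\qquad e_m\cdot a=1.$$
Hence $\Gamma(x_0)$ is a permutation matrix, and $\det\Gamma(x_0)=1$. ∎

### Proof of Theorem A(2)–(4)

Over a field, injectivity of $\theta_k$ is unaffected by field extension. So Propositions 8 and 9 prove (3), and with it the necessity in (4).

Conversely, assume the condition in (4). By Propositions 6 and 8, $\theta_k$ is injective over every residue field. By Lemmas 4 and 5, $\theta_k$ is injective over $R$ and $A_k$ is projective. The same propositions give its rank. Thus $(*)$ holds.

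The hypotheses pass to every $R$-algebra. The formation of $A_k$ commutes with base change, and so does that of its dual, because $A_k$ is finite projective. This proves (4), and (2) is a special case. ∎

## 6. The centralizer of the group

We use Kutz's theorem [K]. Over any field, the ring of a generic symmetric $s\times s$ matrix modulo its $(N+1)$-minors, with $N\le s$, is a Cohen–Macaulay domain of dimension $Ns-\binom N2$.

Let $(V,v)$ be admissible over an algebraically closed field $K$. Put $N=n+1$ and fix $r\ge n+2$. Let $\epsilon_0,\dots,\epsilon_r$ be the standard basis of $K^{r+1}$. Define
$$W=\{Y\in\operatorname{Hom}(K^{r+1},V):Y\epsilon_0=v\}\cong V^r.$$
Let $D$ be the scheme of symmetric matrices $(z_{ij})_{0\le i,j\le r}$ cut out by $z_{00}-y$ and the $(N+1)$-minors. Let $\gamma:W\to D$ be the map $Y\mapsto Y^TBY$.

**Proposition 10.** *The map $\gamma^*:K[D]\to K[W]^G$ is an isomorphism.*

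*Proof.* Put $\delta=N(r+1)-\binom N2$. By Kutz's theorem, $D$ is Cohen–Macaulay of pure dimension $\delta-1$. Let $D^\circ$ be the open set of those $z$ of rank $N$ for which row 0 is nonzero and the pair $(K^{r+1}/\operatorname{rad}z,\ \epsilon_0)$ is admissible.

**Step 1: $D^\circ$ is smooth, and its complement has codimension at least 2.**

The matrices of rank less than $N$ form a set of dimension at most $\delta-(r+2-N)\le\delta-3$.

Row 0 can vanish only if $y=0$, and then $N\ge3$ by Lemma 3. The matrices with zero row 0 form a set of dimension $\delta-N\le\delta-3$.

At any other point, choose an index set $I\ni0$ whose columns form a basis of the column space. The principal submatrix $z_I$ is then invertible. Where $z_I$ is invertible, the $(N+1)$-minors simply determine the entries $z_{ij}$ with $i,j\notin I$, through the Schur complement. So this open part of $D$ is the product of an affine space with the variety of invertible symmetric matrices $z_I$ having $z_{00}=y$. In particular, it is smooth.

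If $\operatorname{char}K\ne2$, every such $z_I$ is admissible.

If $\operatorname{char}K=2$, then $z_I(u,u)=\big(\sum_i\sqrt{z_{ii}}\,u_i\big)^2$. So $z_I$ is inadmissible exactly when there is a scalar $s$ with $z_{ii}=sz_{0i}^2$ for all $i\in I$. Suppose this locus is nonempty.

- If $y\ne0$, then $s=1/y$ and the codimension is $n$. Here $n\ge2$, because $\epsilon_0^\perp$ is a nonzero symplectic space of dimension $n$.
- If $y=0$, the codimension is at least $n-1$. Here $n-1\ge2$, because $\epsilon_0^\perp/K\epsilon_0$ is a nonzero symplectic space of dimension $n-1$.

This proves Step 1. Since $D$ is Cohen–Macaulay, it follows that $K[D]=\Gamma(D^\circ,\mathcal O)$.

**Step 2: descent.** Let $W^\circ\subset W$ be the dense open set of surjective maps. By Lemma 3, $\gamma$ maps $W^\circ$ onto $D^\circ$. This map is equivariant for the stabilizer of $\epsilon_0$ in $GL_{r+1}$, which acts transitively on $W^\circ(K)$. Since $D^\circ$ is reduced, generic flatness and transitivity show that $W^\circ\to D^\circ$ is faithfully flat.

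Over any $K$-algebra, two surjections $Y,Y'$ with the same Gram matrix have the same kernel, namely the radical of that matrix. So $Y'=gY$ for a unique $g\in G$. Therefore
$$W^\circ\times_{D^\circ}W^\circ\cong G\times W^\circ$$
as schemes. Faithfully flat descent gives
$$K[D]=\Gamma(D^\circ,\mathcal O)=\Gamma(W^\circ,\mathcal O)^G.$$
This isomorphism factors through $K[W]^G$, which injects into $\Gamma(W^\circ,\mathcal O)^G$. The proposition follows. ∎

### Proof of Theorem A(1)

Take $r\ge\max(2k,n+2)$ in Proposition 10. Pass to the part that is multilinear in the first $2k$ vectors and of degree zero in the others. This gives
$$\mathsf{RB}_k/\mathcal K\cong\operatorname{End}_G(V^{\otimes k})$$
over algebraically closed fields, and hence over all fields.

Over $R$, put $E=\operatorname{End}(V^{\otimes k})$. Gram matrices of vectors in $V$ have vanishing $(n+2)$-minors, so $\pi$ kills $\mathcal K$. Consider the maps
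$$\mathsf{RB}_k/\mathcal K\to E,\qquad E/\operatorname{im}\pi\to E\otimes R[G].$$
The second sends $\varphi$ to $[g^{\otimes k},\varphi]$, where $g$ is the generic element of $G$. By the field case, both maps are injective over every residue field. By Lemmas 4 and 5, both are injective. Hence $\ker\pi=\mathcal K$ and $\operatorname{im}\pi=\operatorname{End}_G(V^{\otimes k})$.

Each term of an $(n+2)$-minor involves at least $2n+2$ nonzero indices, counted with multiplicity. So $\mathcal K=0$ if $k\le n$.

If $k>n$, take the minor with rows $0,1,\dots,n+1$ and columns $0,n+2,\dots,2n+2$, and multiply it by $z_{2n+3,2n+4}\cdots z_{2k-1,2k}$. This element of $\mathcal K$ contains a diagram with coefficient $\pm1$, so $\mathcal K\ne0$. ∎

## 7. Proof of Theorem B

Put $V=Rv\perp U$ with $\langle v,v\rangle=1$. This pair is admissible, and $G=O(U)$.

An $O(U)$-endomorphism of $U^{\otimes k}$ extends by zero to $V^{\otimes k}$. By Theorem A(1), the extension is a combination of rook-Brauer diagrams. Restricting the associated multilinear form to $U$ kills the diagrams with an isolated vertex. So $\mathsf B_k(n)$ surjects onto $\operatorname{End}_{O(U)}(U^{\otimes k})$.

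As in Section 4,
$$\operatorname{End}_{\mathsf B_k(n)}(U^{\otimes k})=\operatorname{Hom}_R(A_k',R),$$
where $A'$ is the quotient of $R[X]$ by the entries of $[X\otimes X,e]$.

In a geometric fibre, choose an orthonormal basis of $U$. The relations become $X^TX=XX^T=sI$, where $s$ has degree 2. Thus $A'/sA'=K[X]/J_{n,n}$. By (2), $A_k'$ is spanned by the elements $s^j[S|T]$ with $S,T$ orthogonal and $|\lambda|+2j=k$. Their images in $K[O_n]$ are independent by Theorem C.

By Lemmas 4 and 5, $A_k'\to R[O(U)]$ is injective and $A_k'$ is projective of the stated rank. Dualizing gives the remaining assertions. ∎
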